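\documentclass[letterpaper,12pt]{article}
\usepackage[T1]{fontenc}
\usepackage[totalwidth=480pt,totalheight=680pt]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}{Definition}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{assumption}{Assumption}
\numberwithin{equation}{section}

\newcommand{\E}{\mathbf{E}}
\renewcommand{\P}{\mathbf{P}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\bQ}{\bar Q}
\newcommand{\bD}{\boldsymbol{\Delta}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\Var}{\mathrm{Var}}
\newcommand{\norm}[1]{\left\lVert#1\right\rVert}

\title{\textbf{Variance Estimation in Sequential Monte Carlo\\ with Systematic and Stratified Resampling}}
\author{Claude}
\date{Autonomous unpublished manuscript}

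\begin{document}
\maketitle

\begin{abstract}
Most implementations of Sequential Monte Carlo (SMC) use systematic or stratified resampling, but the genealogical estimators that provide a variance from a single run have not been justified for either scheme. We solve this problem for models whose weights are bounded above and below and have an absolutely continuous component. Our estimator groups the ancestors into blocks of consecutive indices and treats two ancestral lines as coalescing when they reach the same block. It is consistent at every fixed horizon. Under strong mixing, a truncated version of linear cost is consistent uniformly in time, and the resulting confidence intervals have the correct asymptotic level uniformly in time. We also settle the status of the usual estimator, which has blocks of size one. It is inconsistent at a fixed horizon, and under systematic resampling its error can have either sign. Its fixed-lag version nevertheless becomes valid when the lag grows.
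\end{abstract}

\noindent\emph{Index Terms} --- Sequential Monte Carlo, Variance estimation, Systematic resampling, Stratified resampling, Genealogy, Time-uniform estimates.\medskip

\noindent\emph{2020 Mathematics Subject Classification}: 65C35, 65C05, 60F05, 60J80.

\tableofcontents

\section{Introduction}

An SMC algorithm approximates a sequence of probability measures $(\eta_n)_{n\geq0}$ by the empirical measures $(\eta_n^N)_{n\geq 0}$ of $N$ particles, which are alternately resampled and moved at random (see \cite{DM,CP}). To report an error bar for $\eta_n^N(f)$, one needs a statistic $\hat\sigma$ such that
$$
\frac{\sqrt N\left(\eta_n^N(f)-\eta_n(f)\right)}{\hat\sigma}\xrightarrow[N\to\infty]{\mathrm d}\mathcal N(0,1).
$$
This statistic should come from the run that produced $\eta_n^N(f)$. In online filtering, it should also remain reliable however large $n$ is.

Chan and Lai \cite{CL} found such a statistic, for fixed $n$, by sorting the particles according to their initial ancestor. Lee and Whiteley \cite{LW} gave an unbiased version for the unnormalized measures. Du and Guyader \cite{DG} extended its consistency to adaptive algorithms by means of the coalescent tree-based expansion of \cite{CDG}. For long horizons, Olsson and Douc \cite{OD} truncated the genealogy at a fixed lag and bounded the asymptotic bias uniformly in $n$. Adaptive lags and backward sampling are studied in \cite{MO} and \cite{JLP}. These analyses, like the recent one in \cite{Ext}, are built on multinomial resampling; \cite{CL} also treats a scheme with conditionally independent offspring numbers.

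Practitioners generally prefer stratified resampling \cite{Kit} or systematic resampling \cite{CCF}, which are fast and usually less noisy. Their theory is much harder. The offspring numbers depend on the order of the particles and on the fractional parts of the cumulated weights. Systematic resampling uses one random number for the whole population, and it behaves badly for some orders \cite{DCM,GCW}. For stratified resampling, Flenghi and Jourdain \cite{FJ} computed the asymptotic variance after one step, and after several steps conditionally on a conjecture. To our knowledge, no single-run variance estimator has been proved consistent for either scheme.

In this article we construct one, without modifying the algorithm. Both schemes keep the particles in order, so the descendants of a block of consecutive particles remain consecutive. We estimate the variance by the sum of the squared contributions of the blocks. Theorem \ref{thm:fixed} proves consistency at a fixed horizon, for normalized and unnormalized measures. Theorem \ref{thm:unif}, our main result, proves consistency and correct coverage with the supremum over time taken \emph{before} the limit in $N$. It also covers the unmodified estimator of \cite{OD} when the lag grows, although that estimator fails at a fixed horizon (Proposition \ref{prop:fail}).

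Our starting point is the strategy of \cite{DG}: split the variance into one term for each level at which two ancestral lines can meet, treat these terms one at a time, and compare their sum with a simple estimator based on disjoint lines. Here two lines interact as soon as they are neighbors, even if they never merge. We therefore use a coarser notion of coalescence, and we show that the pairs it still misses are negligible. Uniformity in time comes from the fact that the family of a single ancestor evolves asymptotically as an autonomous chain that dies out. A Gaussian approximation is needed along the way, and we prove it so that the paper is self-contained.

Blocking itself is the classical idea of batch means. Weigel \textit{et al.} \cite{WBSJ} apply it, on heuristic and numerical grounds, to a population stored in genealogical order in population annealing. The role of an absolutely continuous component of the weights was identified in \cite{FJ}. We also use Gordin's martingale approximation \cite{Gor} and the standard stability arguments of \cite{DM}.

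\subsection*{Notation}

\begin{itemize}
\item Test functions are bounded and measurable, with uniform norm $\norm{\cdot}_\infty$. We write $\mu(f)$, $\mu Q$ and $Q(f)$ for the usual actions of measures and kernels, and $\norm{\cdot}_q$ for the $\mathbb L^q$ norm of a random variable.
\item We set $[N]:=\{1,\dots,N\}$. An \emph{interval} of $[N]$ is a possibly empty set of consecutive integers. The symbol $|\cdot|$ denotes cardinality for sets and the Euclidean norm for vectors. The fractional part of $z$ is $\{z\}$.
\item A \emph{word} is a finite, possibly empty, sequence of points. If $y=(y_1,\dots,y_N)$ and $J$ is an interval, $y_J$ is the corresponding subword.
\item The letter $C$ denotes constants that depend only on those in the assumptions, and on any parameter shown as a subscript.
\end{itemize}

\section{Sequential Monte Carlo with ordered resampling}

\subsection{Framework}

Let $(E_p)_{p\geq0}$ be Polish spaces, $\eta_0$ a probability measure on $E_0$, $M_p$ a Markov kernel from $E_{p-1}$ to $E_p$, and $G_p$ a bounded positive function on $E_p$. We take $E_{-1}$ to be a single point and $M_0:=\eta_0$. Define
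$$
Q_p(x,dx'):=G_{p-1}(x)M_p(x,dx'),\quad Q_{p,n}:=Q_{p+1}\cdots Q_n,\quad \gamma_n:=\eta_0Q_{0,n},\quad \eta_n:=\frac{\gamma_n}{\gamma_n(1)},
$$
where $Q_{n,n}$ is the identity. The normalized potentials and semigroup are
$$
w_p:=\frac{G_p}{\eta_p(G_p)},\qquad \bQ_{p,n}:=\frac{Q_{p,n}}{\eta_pQ_{p,n}(1)}.
$$
They satisfy $\eta_p\bQ_{p,n}=\eta_n$ and, for $p<n$, $\bQ_{p,n}(f)=w_p\,M_{p+1}\bQ_{p+1,n}(f)$.

\subsection{SMC algorithm}

At time $p$, the algorithm holds parents $Y_p=(Y_p^1,\dots,Y_p^N)$ in $E_{p-1}$, with $Y_0$ trivial, and performs two operations.
\begin{enumerate}[(i)]
\item Mutation: draw $X_p^i\sim M_p(Y_p^i,\cdot)$ independently for $i\in[N]$.
\item Selection: set $T_p^i:=\sum_{l\leq i}w_p(X_p^l)$ and $c_p:=N/T_p^N$. Draw $U_p^1,\dots,U_p^N$ uniformly on $[0,1)$, independently of the past. They are independent for \emph{stratified} resampling, and all equal for \emph{systematic} resampling. For $k\in[N]$, set $Y_{p+1}^k:=X_p^i$, where $i$ is the index such that
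$$
c_pT_p^{i-1}<k-1+U_p^k\leq c_pT_p^i.
$$
\end{enumerate}
The products $c_pT_p^i$ do not involve the unknown $\eta_p(G_p)$. The particles are neither sorted nor shuffled. We write $\xi_p^i$ for the number of children of particle $i$, and $\F_p$ for the $\sigma$-field generated by the run up to the construction of $Y_p$. The estimators are
$$
\eta_n^N:=\frac1N\sum_{i=1}^N\delta_{X_n^i},\qquad \gamma_n^N(f):=\eta_n^N(f)\prod_{p=0}^{n-1}\eta_p^N(G_p).
$$
Since the conditional mean of $\xi_p^i$ is $c_pw_p(X_p^i)$, we have $\E[\gamma_n^N(f)]=\gamma_n(f)$. The quantities to be estimated are the rescaled mean squared errors
$$
\sigma^2_{\eta_{n,N}}(f):=N\,\E\left[(\eta_n^N(f)-\eta_n(f))^2\right],\qquad \sigma^2_{\gamma_{n,N}}(f):=N\,\Var\left[\gamma_n^N(f)\right].
$$
Unless a scheme is named, every statement applies to both.

\subsection{Assumptions}

We refer to the three assumptions as $\A1$, $\A2$ and $\A3$.

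\begin{assumption}
There is $\kappa\geq2$ such that $\kappa^{-1}\leq w_p\leq\kappa$ for all $p$.
\end{assumption}

\begin{assumption}
There is $\delta\in(0,1)$ and, for each $p$, a real interval $I_p$ of length $\delta$ such that, for all $y\in E_{p-1}$ and all Borel sets $S\subset\mathbf R$,
$$
M_p(y,\{w_p\in S\})\geq\delta\,\mathrm{Leb}(S\cap I_p).
$$
\end{assumption}

For results at a fixed horizon $n$, these conditions are only needed for $p<n$. Indeed, $G_n$ plays no role, so one may append an independent uniform coordinate to $X_n$ and let $G_n$ be a suitable function of it. The last assumption is the usual strong mixing condition, and it serves only for uniformity in time.

\begin{assumption}
There is $\varepsilon\in(0,1)$ such that $M_p(y,\cdot)\geq\varepsilon M_p(y',\cdot)$ for all $p,y,y'$.
\end{assumption}

For example, all three hold on a torus when the initial and transition densities are uniformly bounded above and below, and the $G_p$ belong to a $C^1$-compact set of positive nonconstant functions. On the other hand, $\A2$ excludes finite state spaces. We do not treat resampling at data-dependent times, and we give no rates of convergence.

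Under $\A1$ and $\A3$, there is $\rho<1$ such that, for all $p\leq n$,
\begin{equation}\label{eq:stab}
C^{-1}\leq\bQ_{p,n}(1)\leq C,\qquad \norm{\bQ_{p,n}(f-\eta_n(f))}_\infty\leq C\rho^{n-p}\norm f_\infty.
\end{equation}
To see this, note that $\eta_p$ is a mixture of the measures $M_p(y,\cdot)$, so that
\begin{equation}\label{eq:minor}
\varepsilon\eta_p\leq M_p(y,\cdot)\leq\varepsilon^{-1}\eta_p.
\end{equation}
This gives $\varepsilon/\kappa\leq\bQ_{p,n}(1)\leq\kappa/\varepsilon$. The Markov kernel $f\mapsto\bQ_{p,n}(f)/\bQ_{p,n}(1)$ is the product, over $p<q\leq n$, of the kernels proportional to $M_q(x,dx')\bQ_{q,n}(1)(x')$. Each of them dominates $\varepsilon^2$ times a fixed probability measure. Since $\eta_n(f)$ is an average of $\bQ_{p,n}(f)/\bQ_{p,n}(1)$, we obtain \eqref{eq:stab} with $\rho=1-\varepsilon^2$. Up to a fixed horizon, \eqref{eq:stab} follows from $\A1$ alone, with a constant depending on that horizon.

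\section{Variance estimations}

\subsection{Separated ancestral lines}

Let $e_p^i$ be the index of the time $0$ ancestor of $X_p^i$. Under multinomial resampling, the pairs with $e_n^i\neq e_n^j$ give an unbiased estimator of $\gamma_n^{\otimes2}$ \cite{LW,DG}. Under stratified resampling, an exact identity of this kind holds for lines that start far enough apart. For an integer $D\leq N-2$, let
$$
\Gamma_p^N(F):=\frac{\gamma_p^N(1)^2}{(N-D)(N-D-1)}\sum_{|e_p^i-e_p^j|>D}F(X_p^i,X_p^j).
$$

\begin{proposition}\label{prop:unbiased}
Assume $\A1$, stratified resampling, and $D\geq3n\kappa^{2n}$. Then $\E[\Gamma_n^N(F)]=\gamma_n^{\otimes2}(F)$. In particular, $\gamma_n^N(f)^2-\Gamma_n^N(f\otimes f)$ is an unbiased estimator of $\Var[\gamma_n^N(f)]$.
\end{proposition}

\begin{proof}
Since $c_pw_p\geq\kappa^{-2}$, any $l$ consecutive particles have at least $l\kappa^{-2}-2$ children. Hence, at each time $p<n$, two particles with $|e_p^i-e_p^j|>D$ are separated by at least $D\kappa^{-2p}-2p\geq\kappa^2$ others. Their selection intervals are then at distance at least $1$, so $\xi_p^i$ and $\xi_p^j$ depend on different uniform variables and are conditionally independent. It follows that
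$$
\E\left[\Gamma_{p+1}^N(F)\,\middle|\,\F_p,X_p^1,\dots,X_p^N\right]=\Gamma_p^N\big(Q_{p+1}^{\otimes2}(F)\big).
$$
It remains to iterate and to note that $\E[\Gamma_0^N(F)]=\eta_0^{\otimes2}(F)$.
\end{proof}

Under systematic resampling, even distant particles share their uniform variable, so this argument does not apply. Still, it suggests how coalescence should be redefined.

\subsection{Block estimator}

\begin{definition}\label{def:est}
Let $m\leq n$ and $b\geq1$. Split $[N]$ into consecutive intervals $J_m^1,\dots,J_m^B$ of length $b$, the last one possibly shorter. For $p>m$, let $J_p^j$ be the interval formed by the time $p$ descendants of $J_m^j$. We set
$$
\hat\sigma^2_{\eta_{n,N}}(f):=\frac1N\sum_{j=1}^B\Big(\sum_{i\in J_n^j}\big(f(X_n^i)-\eta_n^N(f)\big)\Big)^2
$$
and, when $m=0$,
$$
\hat\sigma^2_{\gamma_{n,N}}(f):=\frac1N\sum_{j=1}^B\Big(\gamma_n^N(1)\sum_{i\in J_n^j}f(X_n^i)-|J_0^j|\,\gamma_n^N(f)\Big)^2.
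$$
\end{definition}

With $\tilde f:=f-\eta_n^N(f)$, the first estimator equals $-N^{-1}\sum\tilde f(X_n^i)\tilde f(X_n^l)$, where the sum runs over the pairs descending from different blocks. It is thus an estimator based on disjoint ancestral lines, for our coarser notion of coalescence. For $b=1$, it is the estimator of \cite{CL} if $m=0$, and that of \cite{OD} if $n-m$ is a fixed lag.

\begin{theorem}[Fixed horizon]\label{thm:fixed}
Assume $\A1$--$\A2$. Fix $n$ and $f$, take $m=0$, and let $b=b_N$ satisfy $b\to\infty$ and $b/N\to0$. Then
$$
\hat\sigma^2_{\eta_{n,N}}(f)-\sigma^2_{\eta_{n,N}}(f)\xrightarrow[N\to\infty]{\P}0,\qquad
\hat\sigma^2_{\gamma_{n,N}}(f)-\sigma^2_{\gamma_{n,N}}(f)\xrightarrow[N\to\infty]{\P}0.
$$
Moreover, each of the ratios
$$
\frac{\sqrt N(\eta_n^N(f)-\eta_n(f))}{\hat\sigma_{\eta_{n,N}}(f)},\qquad \frac{\sqrt N(\gamma_n^N(f)-\gamma_n(f))}{\hat\sigma_{\gamma_{n,N}}(f)}
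$$
converges in distribution to $\mathcal N(0,1)$, provided the corresponding $\sigma^2$ has a positive lower limit.
\end{theorem}

Here and below, a ratio with zero denominator is set to $0$.

\subsection{Truncated estimator}

For long runs, we form the blocks at time $m=\max(n-H,0)$, where $H$ is a lag. Let $\Phi$ be the standard normal distribution function.

\begin{theorem}[Uniformity in time]\label{thm:unif}
Assume $\A1$--$\A3$. Let $b=b_N$ and $H=H_N$ satisfy
$$
\frac bN\to0,\qquad\frac H{\sqrt N}\to0,\qquad\frac H{\log(2b)}\to\infty.
$$
Let $n$ range over all nonnegative integers if $b\to\infty$, and over $n\geq H$ otherwise. Then, for all $a>0$,
$$
\sup_n\ \sup_{\norm f_\infty\leq1}\P\left(\left|\hat\sigma^2_{\eta_{n,N}}(f)-\sigma^2_{\eta_{n,N}}(f)\right|>a\right)\xrightarrow[N\to\infty]{}0,
$$
and
$$
\sup_n\ \sup_{\substack{\norm f_\infty\leq1\\ \Var_{\eta_n}(f)\geq a}}\ \sup_{x\in\mathbf R}\left|\P\left(\frac{\sqrt N(\eta_n^N(f)-\eta_n(f))}{\hat\sigma_{\eta_{n,N}}(f)}\leq x\right)-\Phi(x)\right|\xrightarrow[N\to\infty]{}0.
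$$
\end{theorem}

One may take $b=\lceil\sqrt N\rceil$ and $H=\lceil\log^2N\rceil$ for every model. The blocks are described by their endpoints, which are updated through the cumulated offspring numbers. Keeping them for the last $H$ starting times costs $O(N+HN/b)$ operations per step, which is $O(N)$ for this choice. The weighted estimates used in filtering are treated at the end of Section \ref{sec:main}.

\subsection{Blocks of size one}

Theorem \ref{thm:unif} allows $b=1$ when $n\geq H$. The reason is that few ancestors at lag $H$ have surviving descendants, so the genealogy creates large blocks by itself. At a fixed horizon this mechanism is absent, and blocking is necessary.

\paragraph{A toy example}
Let $\eta_0$ be uniform on $[1/2,3/2]$, let $G_0(x)=x$, and let $M_1$ be the identity.

\begin{proposition}\label{prop:fail}
In this model, take $n=1$, $m=0$ and $b=1$. If $\eta_1(f)=0$, then $\hat\sigma^2_{\eta_{1,N}}(f)-\sigma^2_{\eta_{1,N}}(f)$ converges in probability to a constant $\beta(f)$.
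\begin{enumerate}[(i)]
\item For systematic resampling, $\beta(f)=1/(4\pi^2)$ if $f(x)=\cos2\pi x$, and $\beta(f)=-5/(24\pi^2)$ if $f(x)=\sin2\pi x-1/(2\pi)$.
\item For stratified resampling, $\beta(f)=\frac{65}{192}\eta_0(f)^2$ if $f$ vanishes on $[1/2,1)$.
\end{enumerate}
\end{proposition}

The computation is in Appendix \ref{app:toy}.

\section{Proofs}

We treat two regimes together. In regime (F), $\A1$--$\A2$ hold, $n$ is fixed, all times are at most $n$, and constants may depend on $n$. In regime (U), $\A1$--$\A3$ hold and the horizon $n=n_N$ is an arbitrary sequence. Test functions may depend on $N$ as long as they stay uniformly bounded. Convergence along all such sequences is equivalent to uniform convergence. The bounds \eqref{eq:stab} hold in both regimes.

\subsection{One step of the algorithm}\label{sec:one}

Under systematic resampling, selection alone has too little randomness to average. We therefore study a mutation and the following selection as one operation. Fix a time $p$, which we omit from the notation, and deterministic parents $y=(y_1,\dots,y_N)$. The $X_i\sim M(y_i,\cdot)$ are independent, and we write
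$$
w_i:=w(X_i),\qquad T_i:=w_1+\dots+w_i,\qquad \hat c:=N/T_N\in[\kappa^{-1},\kappa].
$$
Extend the variables $U^k$ to all $k\in\mathbf Z$ according to the scheme, and let $\mathcal P:=\{k-1+U^k:k\in\mathbf Z\}$. Let $h$ and $g$ be test functions bounded by $1$. For $c\in[\kappa^{-1},\kappa]$, define
\begin{equation}\label{eq:zeta}
\xi_i(c):=\big|\mathcal P\cap(cT_{i-1},cT_i]\big|,\qquad
\zeta_i(c):=h(X_i)-M(h)(y_i)+(\xi_i(c)-cw_i)\,g(X_i).
\end{equation}
These variables are bounded by $C$. The algorithm corresponds to $c=\hat c$.

We use two auxiliary laws. Under $\P_c$, the constant $c$ is deterministic. Under $\P_c^*$, in addition, $\mathcal P$ is replaced by $\mathcal P-\Theta$, with $\Theta$ independent and uniform on $[0,1)$. This point process is stationary with unit intensity. Hence $\E_c^*[\xi_i\mid X]=cw_i$ and $\E_c^*[\zeta_i]=0$, and the law of $(X_i,\xi_i)_{i\in J}$ under $\P^*_c$ depends only on the word $y_J$. Set
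$$
V_c(y_J):=\E_c^*\Big[\Big(\sum_{i\in J}\zeta_i\Big)^2\Big],\qquad v(y):=\frac{V_1(y)}N.
$$
Let $X_J^+$ be the word obtained by repeating each $X_i$, $i\in J$, exactly $\xi_i$ times, in order. We denote by $\K(y_J,\cdot)$ its law under $\P_1^*$. Thus $\K=\K_p$ is a Markov kernel on words, for which the empty word is absorbing.

\begin{proposition}\label{prop:one}
Assume $\A1$--$\A2$, and let $\xi_i$, $\zeta_i$ and $X_J^+$ be evaluated at $c=\hat c$.
\begin{enumerate}[(i)]
\item For all $q\geq2$ and all real numbers $a_i$, $\norm{\sum_ia_i\zeta_i}_q\leq C_q(\sum_ia_i^2)^{1/2}$.
\item We have $V_1(y_J)\leq C|J|$. If $\mathcal J$ is a partition of $[N]$ into nonempty intervals, then $|V_1(y)-\sum_{J\in\mathcal J}V_1(y_J)|\leq C|\mathcal J|$.
\end{enumerate}
Now let $p,y,h,g,\mathcal J$ depend on $N$, and suppose that $\E[T_N]/N\to1$.
\begin{enumerate}[(i)]
\setcounter{enumi}{2}
\item For all $\lambda\in\mathbf R$, $\E\big[\exp(\ii\lambda N^{-1/2}\sum_i\zeta_i)\big]-\exp(-\lambda^2v(y)/2)\to0$.
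\item If $|\mathcal J|=o(N)$ and $\max_{J\in\mathcal J}|J|=o(N)$, then
$$
\frac1N\sum_{J\in\mathcal J}\Big(\sum_{i\in J}\zeta_i\Big)^2-v(y)\xrightarrow{\P}0.
$$
\item If $\max_{J\in\mathcal J}|J|$ is bounded and $\Psi=\Psi_N$ are uniformly bounded measurable functions on words, then
$$
\frac1N\sum_{J\in\mathcal J}\left(\Psi(X_J^+)-\K(\Psi)(y_J)\right)\xrightarrow{\P}0.
$$
\end{enumerate}
\end{proposition}

The proof is postponed to Section \ref{sec:tech}. By homogeneity, the bound $1$ on $h$ and $g$ can be replaced by any constant. Since (iii)--(v) hold along every sequence of data, they also apply conditionally on $\F_p$ to $\F_p$-measurable data that satisfy the hypotheses in probability. The conclusions then hold in probability, as one sees by extracting almost surely convergent subsequences.

\subsection{Moment bounds}

\begin{lemma}\label{lem:Lq}
In both regimes, for all $q\geq2$, all times $p$ and all $\norm f_\infty\leq1$,
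$$
\norm{\eta_p^N(f)-\eta_p(f)}_q+\norm{c_p-1}_q+\Big\lVert\frac1N\sum_{i=1}^Nf(Y_{p+1}^i)-\eta_p(w_pf)\Big\rVert_q\leq\frac{C_q}{\sqrt N}.
$$
\end{lemma}

\begin{proof}
Let $\mu_0:=\eta_0$ and $\mu_l:=\eta_{l-1}^NQ_l/\eta_{l-1}^N(G_{l-1})$. For a deterministic function $\psi$,
$$
N(\eta_l^N-\mu_l)(\psi)=\sum_i\big(\psi(X_l^i)-M_l(\psi)(Y_l^i)\big)+\sum_i\big(\xi_{l-1}^i-c_{l-1}w_{l-1}(X_{l-1}^i)\big)M_l(\psi)(X_{l-1}^i),
$$
the second sum being absent if $l=0$. Applying Proposition \ref{prop:one}(i) to each sum gives $\norm{(\eta_l^N-\mu_l)(\psi)}_q\leq C_q\norm\psi_\infty/\sqrt N$.

Put $\varphi:=f-\eta_p(f)$ and $R_l(\mu):=\mu\bQ_{l,p}(\varphi)/\mu\bQ_{l,p}(1)$. We have $R_l(\mu_l)=R_{l-1}(\eta_{l-1}^N)$ and $R_0(\mu_0)=0$, so $\eta_p^N(\varphi)=\sum_{l\leq p}(R_l(\eta_l^N)-R_l(\mu_l))$. By \eqref{eq:stab},
$$
|R_l(\eta_l^N)-R_l(\mu_l)|\leq C\big|(\eta_l^N-\mu_l)\bQ_{l,p}(\varphi)\big|+C\rho^{p-l}\big|(\eta_l^N-\mu_l)\bQ_{l,p}(1)\big|.
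$$
The $\mathbb L^q$ norm of this term is at most $C_q\rho^{p-l}/\sqrt N$, which proves the first bound. The second follows from $1/c_p=\eta_p^N(w_p)$. For the third, write the average as $c_p\eta_p^N(w_pf)$ plus a selection error, and use Proposition \ref{prop:one}(i) again.
\end{proof}

In particular, $N^{-1}\sum_iM_p(w_p)(Y_p^i)\to\eta_p(w_p)=1$ in probability, uniformly in $p$. The hypothesis on $\E[T_N]$ in Proposition \ref{prop:one} is therefore always met, conditionally on $\F_p$.

\subsection{Ancestral families}

The conditional variance $v(Y_p)$ depends on the local arrangement of the parents, and hence on the whole past. We show that it is nevertheless asymptotically deterministic. Let $r_L$ be the supremum, over all starting times $m$ and all one-letter words, of the probability that the chain with kernels $\K_m,\dots,\K_{m+L-1}$ is nonempty after these $L$ steps.

\begin{lemma}\label{lem:ext}
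Under $\A1$--$\A3$, $r_L\to0$ as $L\to\infty$.
\end{lemma}

\begin{proof}
For $m\leq q\leq m+L$, sum the function $M_q\bQ_{q,m+L}(1)$ over the letters of the word at time $q$. Since $\E_1^*[\xi_i\mid X]=w_i$, these sums form a martingale. By \eqref{eq:stab}, they are comparable to the length of the word. By Doob's inequality, the length exceeds $\ell$ at some time with probability at most $C/\ell$.

Next, $\A2$ gives $\eta_q(|w_q-1|)\geq\delta^3/4$. As $\eta_q(w_q)=1$, we get $\eta_q((1-w_q)_+)\geq\delta^3/8$, and hence $\eta_q(w_q\leq1-\delta^3/16)\geq\delta^3/16$. With $\alpha:=\varepsilon\delta^3/16$, \eqref{eq:minor} yields $M_q(y,\{w_q\leq1-\alpha\})\geq\alpha$ for all $y$.

Consider a word of length $l\in[\ell]$. With probability at least $\alpha^\ell$, all its weights are at most $1-\alpha$. On this event, the next length has conditional mean at most $l(1-\alpha)$, so it is smaller than $l$ with conditional probability at least $\alpha$. The word therefore dies within $\ell$ steps with probability at least $\alpha^{\ell(\ell+1)}$. Consequently,
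$$
r_L\leq C/\ell+\big(1-\alpha^{\ell(\ell+1)}\big)^{\lfloor L/\ell\rfloor}.
$$
Let $L\to\infty$, then $\ell\to\infty$.
\end{proof}

\begin{lemma}\label{lem:fam}
\begin{enumerate}[(i)]
\item In regime (U), for fixed $L$ and uniformly in $p\geq L$, at most $N(r_L+o_\P(1))$ particles at time $p-L$ have a descendant at time $p$.
\item In both regimes, $v(Y_p)-\E[v(Y_p)]\to0$ in $\mathbb L^1$, uniformly in $p$ and in deterministic $h,g$ bounded by $1$.
\end{enumerate}
\end{lemma}

\begin{proof}
Fix $L$. If $p<L$, set $m:=0$ and split $[N]$ into intervals of length $L$, the last one possibly shorter. If $p\geq L$, set $m:=p-L$ and split $[N]$ into singletons. For $m\leq q\leq p$, let $\mathcal J_q$ be the collection of the nonempty intervals of descendants at time $q$. Their lengths are at most $L(\kappa^2+2)^L$.

Let $\Psi$ vanish on the empty word and be bounded on words of at most that length. Applying Proposition \ref{prop:one}(v) at times $p-1,\dots,m$ gives
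\begin{equation}\label{eq:fam}
\frac1N\sum_{J\in\mathcal J_p}\Psi(Y_p^J)=\frac1N\sum_{J\in\mathcal J_m}\K_m\cdots\K_{p-1}(\Psi)(Y_m^J)+o_\P(1),
\end{equation}
where $Y_q^J$ is the subword of $Y_q$ indexed by $J$. If $m=0$, the sum on the right is deterministic. If $m>0$, it is the empirical mean of a bounded function of a single parent, so by Lemma \ref{lem:Lq} it is deterministic up to $o_\P(1)$.

Taking for $\Psi$ the indicator of nonempty words proves (i). Now take $\Psi=V_1$. By Proposition \ref{prop:one}(ii), the left-hand side of \eqref{eq:fam} differs from $v(Y_p)$ by at most $C|\mathcal J_p|/N$. This is at most $C/L+o(1)$ if $p<L$, and at most $Cr_L+o_\P(1)$ if $p\geq L$. In regime (F) we take $L>n$, so only the first case occurs. In regime (U) we use Lemma \ref{lem:ext}. Since $L$ is arbitrarily large and $v$ is bounded, (ii) follows.
\end{proof}

\subsection{Term by term analysis}

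Let $(h_p,g_p)_{0\leq p\leq n}$ be deterministic functions bounded by $C\rho^{n-p}$. Let $\zeta_p^i$ and $v_p:=v(Y_p)$ be the quantities of Section \ref{sec:one} at time $p$ for the pair $(h_p,g_p)$. With the blocks of Definition \ref{def:est}, set
$$
\Delta_p:=\sum_{i=1}^N\zeta_p^i,\qquad \bD_p:=\Big(\sum_{i\in J_p^j}\zeta_p^i\Big)_{j\in[B]}\quad(p\geq m),\qquad \bar\sigma_N^2:=\sum_{p=0}^n\E[v_p].
$$
The term $|\bD_p|^2$ is the contribution of the pairs of lines that lie in a common block at level $p$. Both $\Delta_p$ and $\bD_p$ are $\F_{p+1}$-measurable, while the blocks $J_p^j$ are $\F_p$-measurable. Proposition \ref{prop:one}(i)--(ii) gives
\begin{equation}\label{eq:geom}
\norm{\Delta_p}_4+\big\lVert|\bD_p|\big\rVert_2\leq C\rho^{n-p}\sqrt N,\qquad v_p\leq C\rho^{2(n-p)}.
\end{equation}

\begin{proposition}\label{prop:tbt}
In both regimes, the following hold.
\begin{enumerate}[(i)]
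\item For all $\lambda\in\mathbf R$, $\E\big[\exp(\ii\lambda N^{-1/2}\sum_{p=0}^n\Delta_p)\big]-\exp(-\lambda^2\bar\sigma_N^2/2)\to0$.
\item Let $m=\max(n-H,0)$ with $H\to\infty$. Suppose that, for each fixed $l$, the number of nonempty blocks and the largest block length at time $\max(n-l,m)$ are both $o_\P(N)$. Then $N^{-1}|\sum_{p=m}^n\bD_p|^2-\bar\sigma_N^2\to0$ in probability.
\end{enumerate}
\end{proposition}

\begin{proof}
By \eqref{eq:geom}, it is enough to prove both claims with all sums restricted to $p>n-L$ for fixed $L$, and then to let $L\to\infty$.

By Proposition \ref{prop:one}(iii) and Lemma \ref{lem:fam}(ii),
$$
\E\big[e^{\ii\lambda\Delta_p/\sqrt N}\,\big|\,\F_p\big]-e^{-\lambda^2\E[v_p]/2}\longrightarrow0\quad\text{in }\mathbb L^1.
$$
Conditioning successively on $\F_n,\F_{n-1},\dots$ proves (i).

For (ii), Proposition \ref{prop:one}(iv) and Lemma \ref{lem:fam}(ii) give $|\bD_p|^2/N-\E[v_p]\to0$ in probability. It remains to control the cross terms. For $p<q$, apply Proposition \ref{prop:one}(i) at time $q$, with $a_i$ equal to the $j$th coordinate of $\bD_p$ when $i\in J_q^j$. This gives
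$$
\E\left[\langle\bD_p,\bD_q\rangle^2\,\middle|\,\F_q\right]\leq C|\bD_p|^2\max_j|J_q^j|=o_\P(N^2).
$$
Hence $\langle\bD_p,\bD_q\rangle=o_\P(N)$.
\end{proof}

\subsection{Proofs of Theorems \ref{thm:fixed} and \ref{thm:unif}}\label{sec:main}

In regime (F) we have $m=0$, which is the same as taking $H=\lceil\log N\rceil$ for large $N$. Given a test function $\varphi$ on $E_n$, choose
\begin{equation}\label{eq:hg}
h_p:=\bQ_{p,n}(\varphi),\qquad g_p:=M_{p+1}(h_{p+1})\quad(p<n),\qquad g_n:=0.
\end{equation}
Then $h_p=w_pg_p$ for $p<n$. For a function $\psi$, define the vectors of block sums
$$
\mathbf S_p(\psi):=\Big(\sum_{i\in J_p^j}\psi(X_p^i)\Big)_{j\in[B]},\qquad \mathbf B_p:=\Big(\sum_{i\in J_p^j}M_p(h_p)(Y_p^i)\Big)_{j\in[B]}.
$$
The $j$th coordinate of $\mathbf B_{p+1}$ is $\sum_{i\in J_p^j}\xi_p^ig_p(X_p^i)$. Therefore
\begin{equation}\label{eq:rec}
\mathbf B_{p+1}=\mathbf B_p+\bD_p+(c_p-1)\mathbf S_p(h_p)\quad(p<n),\qquad \mathbf S_n(\varphi)=\mathbf B_n+\bD_n,
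\end{equation}
and summing gives
\begin{equation}\label{eq:dec}
\mathbf S_n(\varphi)=\mathbf B_m+\sum_{p=m}^n\bD_p+\sum_{p=m}^{n-1}(c_p-1)\mathbf S_p(h_p).
\end{equation}

\paragraph{Step 1: the blocks.}
Let $\Pi_p:=|\mathbf S_p(1)|/N$, so that $\Pi_p\leq1$ and $\max_j|J_p^j|\leq N\Pi_p$. Use \eqref{eq:dec} with terminal time $p\in[m,n]$ and $\varphi=1$. The functions \eqref{eq:hg} are then bounded by $C$. The first term has norm at most $C\sqrt{Nb}$. By Proposition \ref{prop:one}(i) and Lemma \ref{lem:Lq}, each other term has expected norm at most $C\sqrt N$. Hence
\begin{equation}\label{eq:Pi}
\max_{m\leq p\leq n}\E[\Pi_p]\leq C\left(\sqrt{b/N}+(H+1)/\sqrt N\right)\longrightarrow0.
\end{equation}

If $b\to\infty$, there are only $B=o(N)$ blocks. Otherwise we are in regime (U) with $n\geq H$. For fixed $l$ and $L$, and for large $N$, the number of nonempty blocks at time $n-l$ is then at most the number of particles at time $n-l-L$ with a descendant at time $n-l$. By Lemmas \ref{lem:ext} and \ref{lem:fam}(i), it is $o_\P(N)$. The hypotheses of Proposition \ref{prop:tbt}(ii) thus hold in all cases.

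\paragraph{Step 2: the error.}
Take $\varphi:=f-\eta_n(f)$. By \eqref{eq:stab}, the functions \eqref{eq:hg} are bounded by $C\rho^{n-p}$, and $\eta_p(h_p)=0$. Formula \eqref{eq:dec}, applied to the single block $[N]$ formed at time $0$, reads
$$
\sqrt N\eta_n^N(\varphi)=\frac1{\sqrt N}\sum_{p=0}^n\Delta_p+\sqrt N\sum_{p=0}^{n-1}(c_p-1)\eta_p^N(h_p).
$$
By Lemma \ref{lem:Lq} with $q=4$, the last term is $O(N^{-1/2})$ in $\mathbb L^2$. The sequence $\bar\sigma_N^2$ is bounded. Along any subsequence on which it converges, Proposition \ref{prop:tbt}(i) shows that $\sqrt N\eta_n^N(\varphi)$ converges in distribution to the centered Gaussian law with the limiting variance. Its fourth moments are bounded by Lemma \ref{lem:Lq}, so its second moments converge too. Therefore
\begin{equation}\label{eq:mse}
\sigma^2_{\eta_{n,N}}(f)-\bar\sigma_N^2\longrightarrow0.
\end{equation}

\paragraph{Step 3: the estimator.}
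By definition, $N\hat\sigma^2_{\eta_{n,N}}(f)=|\mathbf S_n(\varphi)-\eta_n^N(\varphi)\mathbf S_n(1)|^2$. The centering term has norm $N\Pi_n|\eta_n^N(\varphi)|=o_\P(\sqrt N)$.

In \eqref{eq:dec}, we have $\mathbf B_m=0$ if $m=0$. Otherwise $|\mathbf B_m|\leq C\rho^H\sqrt{Nb}=o(\sqrt N)$, because $H/\log(2b)\to\infty$. By the Cauchy--Schwarz inequality, Lemma \ref{lem:Lq} and \eqref{eq:Pi}, the last sum in \eqref{eq:dec} has expected norm at most
$$
C\sqrt N\sum_{p=m}^{n-1}\rho^{n-p}\norm{\Pi_p}_2=o(\sqrt N).
$$
Proposition \ref{prop:tbt}(ii) and \eqref{eq:mse} now give $\hat\sigma^2_{\eta_{n,N}}(f)-\sigma^2_{\eta_{n,N}}(f)\to0$ in probability.

When $\sigma^2_{\eta_{n,N}}(f)$ stays away from $0$, Step 2 and Slutsky's lemma show that the studentized error converges to $\mathcal N(0,1)$. The distribution functions then converge uniformly, since $\Phi$ is continuous. Under $\A3$, conditioning on $\F_n$ and using \eqref{eq:minor} gives
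$$
\sigma^2_{\eta_{n,N}}(f)\geq\E\Big[\frac1N\sum_i\Var_{M_n(Y_n^i,\cdot)}(f)\Big]\geq\varepsilon\Var_{\eta_n}(f).
$$
This proves Theorem \ref{thm:unif} and the part of Theorem \ref{thm:fixed} that concerns $\eta_n^N$.

\paragraph{Step 4: unnormalized measures.}
In regime (F), take $\varphi:=f$ in \eqref{eq:hg}. Let $Z_p:=\gamma_p^N(1)/\gamma_p(1)=\prod_{q<p}c_q^{-1}$, so that $\norm{Z_p-1}_4\leq C/\sqrt N$. Split $\bD_p=\bD_p'+\bD_p''$ into its mutation part, which involves $h_p$, and its selection part, which involves $g_p$. Since $\mathbf S_p(h_p)=\mathbf B_p+\bD_p'$, \eqref{eq:rec} becomes $\mathbf B_{p+1}=c_p(\mathbf B_p+\bD_p')+\bD_p''$. Using $\mathbf B_0=\eta_n(f)\mathbf S_0(1)$ and $\bD_n''=0$, we obtain
$$
Z_n\mathbf S_n(f)-\eta_n(f)\mathbf S_0(1)=\sum_{p=0}^n\big(Z_p\bD_p'+Z_{p+1}\bD_p''\big)=\sum_{p=0}^n\bD_p+\mathbf R,
$$
where $|\mathbf R|=O_\P(1)$ by Proposition \ref{prop:one}(i).

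For the single block $[N]$, the left-hand side is $N(\gamma_n^N(f)-\gamma_n(f))/\gamma_n(1)$ and the remainder is bounded in $\mathbb L^2$. As in Step 2, this gives the Gaussian approximation and $\sigma^2_{\gamma_{n,N}}(f)-\gamma_n(1)^2\bar\sigma_N^2\to0$. For blocks of length $b$, we have
$$
N\hat\sigma^2_{\gamma_{n,N}}(f)=\gamma_n(1)^2\big|Z_n\mathbf S_n(f)-Z_n\eta_n^N(f)\mathbf S_0(1)\big|^2.
$$
Replacing $Z_n\eta_n^N(f)$ with $\eta_n(f)$ changes the vector by $O_\P(\sqrt b)=o_\P(\sqrt N)$. Proposition \ref{prop:tbt}(ii) and Slutsky's lemma complete the proof of Theorem \ref{thm:fixed}.\qed

\paragraph{Weighted estimates.}
Let $W^i:=c_nw_n(X_n^i)/N$ be the normalized weights. The filtering estimate $\hat f:=\sum_iW^if(X_n^i)$ approximates $\eta_n(w_nf)$. With $\varphi:=w_n(f-\eta_n(w_nf))$, its error equals $c_n\eta_n^N(\varphi)$. The natural variance estimator is
$$
N\sum_{j=1}^B\Big(\sum_{i\in J_n^j}W^i\big(f(X_n^i)-\hat f\big)\Big)^2=\frac{c_n^2}N\big|\mathbf S_n(\varphi)-c_n\eta_n^N(\varphi)\mathbf S_n(w_n)\big|^2.
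$$
We have $c_n\to1$ in every $\mathbb L^q$, and the subtracted vector is $O_\P(\sqrt N\,\Pi_n)$. Hence Theorem \ref{thm:unif} also holds for $\hat f$, with the condition on the variance imposed on $\varphi$.

\subsection{Technical results}\label{sec:tech}

It remains to prove Proposition \ref{prop:one}, and we return to the notation of Section \ref{sec:one}. We first work with a deterministic $c$, where there is a Markov structure along the particle index. We then remove the dependence created by $\hat c$.

For a position $z\geq0$, define the state
$$
s(z):=\{z-U^1\}\quad\text{(systematic)},\qquad s(z):=\big(\{z\},U^{\lfloor z\rfloor+1}\big)\quad\text{(stratified)}.
$$
Let $s_i:=s(cT_i)$ under $\P_c$, and $s_i:=s(cT_i+\Theta)$ under $\P_c^*$. Let $\mathcal H_i$ be generated by $s_0$ and $(X_l,\xi_l,s_l)_{l\leq i}$. Given $\mathcal H_i$, the law of $(X_l,\xi_l,s_l)_{l>i}$ depends only on $s_i$, and it is the same under $\P_c$ and $\P_c^*$. Each transition of $(s_i)$ preserves the uniform law, and $s_0$ is uniform under $\P_c^*$.

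Fix an integer $r\geq\max(\kappa^2,2\kappa/\delta)$. By $\A2$, the law of $T_{i+r}-T_i$ dominates $\delta^{2r}$ times the law of a sum of $r$ independent uniform variables on $I$. The latter has a density bounded below on the central half of its support, which has length at least $\kappa$. Hence the law of $c(T_{i+r}-T_i)$ dominates $C^{-1}$ times Lebesgue measure on an interval of length $1$. Moreover $c(T_{i+r}-T_i)\geq1$, so in the stratified case the second coordinate of $s_{i+r}$ is a fresh uniform variable.

It follows that the law of $s_{i+r}$ given $s_i$ dominates $C^{-1}$ times the uniform law. By Doeblin's argument, there is $\varrho<1$, depending only on $\kappa$ and $\delta$, such that
\begin{equation}\label{eq:mix}
\big|\E[F\mid\mathcal H_i]-\E_c^*[F]\big|\leq C\varrho^{j-i}\norm F_\infty\qquad(0\leq i\leq j)
\end{equation}
for every bounded function $F$ of $s_j$ and $(X_l,\xi_l,s_l)_{l>j}$. This holds under both $\P_c$ and $\P_c^*$.

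\begin{lemma}\label{lem:frozen}
Let $F_i$ be a function of $(s_{i-1},X_i,\xi_i,s_i)$ with $|F_i|\leq a_i$ and $\E_c^*[F_i]=0$. Under $\P_c$, uniformly in $c$, the following hold.
\begin{enumerate}[(i)]
\item For all $q\geq2$, $\norm{\sum_iF_i}_q\leq C_q(\sum_ia_i^2)^{1/2}$.
\item If all $a_i\leq C$, there are martingale differences $d_i$ with $|d_i|\leq C$ such that $|\sum_{i\in J}(F_i-d_i)|\leq C$ for every interval $J$, and
$$
\Big\lVert\sum_id_i^2-\E_c^*\Big[\Big(\sum_iF_i\Big)^2\Big]\Big\rVert_2\leq C\sqrt N.
$$
\end{enumerate}
\end{lemma}

\begin{proof}
Let $u_i(s):=\sum_{j>i}\E[F_j\mid s_i=s]$. By \eqref{eq:mix}, $\norm{u_i}_\infty\leq C\sum_{j>i}\varrho^{j-i}a_j$, so Young's inequality gives $\sum_i\norm{u_i}_\infty^2\leq C\sum_ia_i^2$. The variables
$$
d_i:=F_i+u_i(s_i)-u_{i-1}(s_{i-1})
$$
are martingale differences under both laws, and $\sum_iF_i=u_0(s_0)+\sum_id_i$. The Azuma--Hoeffding inequality yields (i).

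In (ii), the bounds on $d_i$ and on the sums over intervals are immediate. Applying (i) to $d_i^2-\E_c^*[d_i^2]$ shows that $\sum_id_i^2$ is within $C\sqrt N$ of $\sum_i\E_c^*[d_i^2]$ in $\mathbb L^2$. The latter equals $\E_c^*[(\sum_id_i)^2]$, which is within $C\sqrt N$ of $\E_c^*[(\sum_iF_i)^2]$.
\end{proof}

Now fix $\theta\in(0,1/2]$, and let $N':=\lceil(1-\theta)N\rceil$ and $\Xi:=(X_1,\dots,X_{N'},\mathcal P)$. The remaining particles serve to smooth the law of $\hat c$. By $\A2$, for $i>N'$ we may realize $w_i$ by tossing a coin with success probability $\delta^2$. On success, $w_i$ is uniform on $I$. Otherwise it is drawn from a residual law.

Let $\mathcal G$ be generated by the coins and the residual draws; it is independent of $\Xi$. Let $\Omega_0\in\mathcal G$ be the event that the number $K$ of successes is at least $\max(3,\delta^2\theta N/2)$. Then $\P(\Omega_0^c)\leq C_\theta e^{-N/C_\theta}$. By Fourier inversion, the density of a sum of $K\geq3$ uniform variables on $I$ is bounded by $C/\sqrt K$, and its derivative by $C/K$. Write
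$$
\frac{T_N-\E[T_N]}{\sqrt N}=\tilde T+\tilde S,\qquad \tilde T:=\frac{T_{N'}-\E[T_{N'}]}{\sqrt N}.
$$
On $\Omega_0$, given $\mathcal G$ and $\Xi$, the variable $\tilde S$ has a $\mathcal G$-measurable density $\chi$ such that
\begin{equation}\label{eq:dens}
\norm\chi_\infty+\norm{\chi'}_\infty\leq C_\theta.
\end{equation}
We put $c(z):=N/(\E[T_N]+\sqrt Nz)$, so that $\hat c=c(\tilde T+\tilde S)$.

\begin{lemma}\label{lem:transfer}
For every bounded measurable function $F\geq0$,
$$
\E[F(\hat c,\Xi)]\leq C_\theta\sup_{c\in[\kappa^{-1},\kappa]}\E\left[F(c,\Xi)^2\right]^{1/2}+C_\theta e^{-N/C_\theta}\norm F_\infty.
$$
\end{lemma}

\begin{proof}
For $j\in\mathbf Z$, let $\Omega_{0,j}:=\Omega_0\cap\{j\leq\tilde T+\tilde S<j+1\}$. By \eqref{eq:dens},
$$
\E\left[F(\hat c,\Xi)^2\mathbf 1_{\Omega_{0,j}}\right]\leq C_\theta\int_j^{j+1}\E\left[F(c(z),\Xi)^2\right]\mathbf 1_{\{c(z)\in[\kappa^{-1},\kappa]\}}\,dz.
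$$
Apply the Cauchy--Schwarz inequality on each $\Omega_{0,j}$ and sum over $j$. Hoeffding's inequality gives $\sum_j\P(\Omega_{0,j})^{1/2}\leq C$. The event $\Omega_0^c$ accounts for the last term.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:one}]
(i) Take $\theta=1/2$ and $F(c,\Xi)=|\sum_{i\leq N'}a_i\zeta_i(c)|^q$. We have $\norm F_\infty\leq(CN\sum_ia_i^2)^{q/2}$, so Lemmas \ref{lem:frozen}(i) and \ref{lem:transfer} give the bound for the first half of the sum. For the second half, reverse the order of the particles and replace $U^k$ with $1-U^{N+1-k}$. Because $\hat cT_N=N$, the offspring numbers are almost surely unchanged, and the same argument applies.

\medskip\noindent
(ii) By \eqref{eq:mix}, $|\E_c^*[\zeta_i\zeta_j]|\leq C\varrho^{|i-j|}$. This gives $V_c(y_J)\leq C|J|$, and shows that cutting an interval in two changes the sum of the $V_c$ by at most $C$. Both claims follow, for every $c$.

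We also need continuity in $c$. Couple $\P_c^*$ and $\P_1^*$ on an interval $J$ by using the same $X_i$ and the same stationary point process, with the cumulated weights started at the left end of $J$. The offspring numbers agree unless a point falls between $T_i$ and $cT_i$ for some $i$. Thus
\begin{equation}\label{eq:coupl}
\P\big(\xi_i(c)\neq\xi_i(1)\text{ for some }i\in J\big)\leq\kappa|J|^2|c-1|,
\end{equation}
and $|V_c(y_J)-V_1(y_J)|\leq C|J|^4|c-1|$. Cutting $[N']$ into intervals of length $\ell$, and letting $\ell\to\infty$ after $N$, we deduce that
\begin{equation}\label{eq:cont}
V_c(y_{[N']})-V_1(y_{[N']})=o(N)\qquad\text{whenever }c=c_N\to1.
\end{equation}
Finally, by the first part,
\begin{equation}\label{eq:trim}
\big|V_1(y_{[N']})/N-v(y)\big|\leq C\theta+C/N.
\end{equation}

\medskip\noindent
(iii) Let $\tilde\Delta(c):=N^{-1/2}\sum_{i\leq N'}\zeta_i(c)$. By (i), replacing $N^{-1/2}\sum_i\zeta_i$ with $\tilde\Delta(\hat c)$ changes the characteristic function by at most $C|\lambda|\sqrt\theta$. Passing to a subsequence, we may assume that the covariance matrix of $(\tilde\Delta,\tilde T)$ under $\P_1^*$ converges. Let $(Z,Z')$ be a centered Gaussian vector with the limiting covariance, independent of the particle system.

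We claim that $(\tilde\Delta(c),\tilde T)$ converges in distribution to $(Z,Z')$ along every deterministic sequence $c\to1$. Since $\E_c^*[\xi_i-cw_i\mid X]=0$, the covariance of $\tilde\Delta$ and $\tilde T$ under $\P_c^*$ does not depend on $c$. By \eqref{eq:cont}, the covariance matrix under $\P_c^*$ therefore has the same limit as under $\P_1^*$. Apply Lemma \ref{lem:frozen}(ii) to any fixed linear combination of $\zeta_i$ and $w_i-\E[w_i]$, for $i\leq N'$. We then use the following form of McLeish's theorem \cite[Theorem 2.3]{McL}: if a martingale difference array is bounded by a deterministic sequence tending to $0$, and its sum of squares converges in probability to a constant, then its sum converges to the centered Gaussian law with that variance. The claim follows by the Cram\'er--Wold device.

By \eqref{eq:dens}, for any $L>0$,
$$
\E\left[e^{\ii\lambda\tilde\Delta(\hat c)}\mathbf 1_{\Omega_0}\mathbf 1_{\{|\tilde T+\tilde S|\leq L\}}\right]
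=\E\left[\mathbf 1_{\Omega_0}\int_{-L}^L\E\left[e^{\ii\lambda\tilde\Delta(c(z))}\chi(z-\tilde T)\,\middle|\,\mathcal G\right]dz\right].
$$
For each $z$, we have $c(z)\to1$, and $(\tilde\Delta(c(z)),\tilde T)$ is independent of $\mathcal G$. Convergence in distribution is uniform over functions with bounded uniform and Lipschitz norms. By \eqref{eq:dens} and dominated convergence, the right-hand side thus equals
$$
\E\left[\mathbf 1_{\Omega_0}\int_{-L}^Le^{\ii\lambda Z}\chi(z-Z')\,dz\right]+o(1)=\E\left[e^{\ii\lambda Z}\mathbf 1_{\Omega_0}\mathbf 1_{\{|Z'+\tilde S|\leq L\}}\right]+o(1).
$$
The variables $\tilde T$, $\tilde S$ and $Z'$ are centered with variances at most $\kappa^2$. Removing the indicators on both sides costs at most $C/L^2+o(1)$. Hence $\E[e^{\ii\lambda\tilde\Delta(\hat c)}]\to e^{-\lambda^2\Var(Z)/2}$. We conclude by \eqref{eq:trim}, letting $\theta\to0$.

\medskip\noindent
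(iv) Since $\hat c\to1$ in probability, there is $\tau_N\to0$ with $\P(|\hat c-1|>\tau_N)\to0$. Let
$$
R(c,\Xi):=\frac1N\sum_{J\in\mathcal J}\Big(\sum_{i\in J\cap[N']}\zeta_i(c)\Big)^2-\frac{V_1(y_{[N']})}N.
$$
First take $c$ deterministic with $|c-1|\leq\tau_N$, and let $d_i$ be given by Lemma \ref{lem:frozen}(ii) for $F_i=\zeta_i\mathbf 1_{\{i\leq N'\}}$. Replacing $F_i$ with $d_i$ changes the vector of block sums by at most $C|\mathcal J|^{1/2}=o(\sqrt N)$ in norm. By orthogonality of martingale differences,
$$
\E\Big[\Big(\sum_J\Big(\sum_{i\in J}d_i\Big)^2-\sum_id_i^2\Big)^2\Big]\leq C\sum_J|J|^2=o(N^2).
$$
Together with Lemma \ref{lem:frozen}(ii) and \eqref{eq:cont}, this shows that $R(c,\Xi)\to0$ in probability, uniformly over such $c$. Lemma \ref{lem:transfer}, applied to $\min(1,|R|)\mathbf 1_{\{|c-1|\leq\tau_N\}}$, then gives $R(\hat c,\Xi)\to0$ in probability.

By (i), restoring the indices $i>N'$ changes the vector of block sums by a vector whose expected squared norm is at most $C\theta N$. We use \eqref{eq:trim} and let $\theta\to0$.

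\medskip\noindent
(v) The intervals that are not contained in $[N']$ contribute $O(\theta)+o(1)$. For the others, take $c$ deterministic with $|c-1|\leq\tau_N$. By \eqref{eq:mix}, the covariances of the variables $\Psi(X_J^+)$ decay geometrically in the distance between the intervals. Their sum therefore has variance $O(N)$, and its mean is within $O(1)$ of its mean under $\P_c^*$. By \eqref{eq:coupl}, $\E_c^*[\Psi(X_J^+)]=\K(\Psi)(y_J)+O(\tau_N)$. This proves the claim for deterministic $c$, uniformly. We pass to $\hat c$ with Lemma \ref{lem:transfer}, as in (iv), and let $\theta\to0$.
\end{proof}

\appendix
\section{The toy example}\label{app:toy}

We prove Proposition \ref{prop:fail}. Here $w_i=X_i$ and $\E[w_if(X_i)]=\eta_1(f)=0$. In \eqref{eq:hg}, with $\varphi=f$, we have $h_0=w_0f$ and $g_0=f$, so that $\zeta_i=\xi_if(X_i)$ under $\P_1^*$. The mutation at time $1$ adds no variance. By \eqref{eq:mse},
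$$
\sigma^2_{\eta_{1,N}}(f)\longrightarrow\E_1^*[\zeta_1^2]+2\sum_{j\geq2}\E_1^*[\zeta_1\zeta_j].
$$
On the other hand, $\eta_1^N(f)\to0$ in probability, and Proposition \ref{prop:one}(v) with singletons gives $\hat\sigma^2_{\eta_{1,N}}(f)\to\E_1^*[\zeta_1^2]$ in probability. Hence
$$
\beta(f)=-2\sum_{j\geq2}\E\left[f(X_1)f(X_j)\,\mathrm{Cov}_1^*(\xi_1,\xi_j\mid X)\right].
$$

For systematic resampling, $\xi_i-w_i=s_{i-1}-s_i$. If $s$ is uniform on $[0,1)$, the covariance of $s$ and $\{s+t\}$ is $\sum_{l\neq0}e^{2\pi\ii lt}/(4\pi^2l^2)$. Therefore
$$
\mathrm{Cov}_1^*(\xi_1,\xi_j\mid X)=-\sum_{l\neq0}\frac{(1-e^{2\pi\ii lw_1})(1-e^{2\pi\ii lw_j})}{4\pi^2l^2}\,e^{2\pi\ii l(w_2+\dots+w_{j-1})}.
$$
Since $\E[e^{2\pi\ii lw_2}]=0$ for $l\neq0$, only $j=2$ contributes, and
$$
\beta(f)=\sum_{l\neq0}\frac{\alpha_l^2}{2\pi^2l^2},\qquad\alpha_l:=\int_{1/2}^{3/2}\big(1-e^{2\pi\ii lx}\big)f(x)\,dx.
$$
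For $f(x)=\cos2\pi x$, we have $\alpha_{\pm1}=-1/2$ and the other coefficients vanish, so $\beta(f)=1/(4\pi^2)$. For $f(x)=\sin2\pi x-1/(2\pi)$, we have $\alpha_{\pm1}=-1/(2\pi)\mp\ii/2$ and $\alpha_l=-1/(2\pi)$ otherwise. This gives $\beta(f)=1/(24\pi^2)-1/(4\pi^2)=-5/(24\pi^2)$.

For stratified resampling, condition also on $\Theta$. The covariance of $\xi_1$ and $\xi_j$ is then minus the product of the lengths that their two intervals occupy in a common stratum. Since $f$ vanishes on $[1/2,1)$, we may assume $w_1,w_j\geq1$. Let $t$, which is uniform on $[0,1)$, be the position of the right end of the first interval within its stratum. The product is $t(1-t)$ for $j=2$, it is $t(1-t-w_2)_+$ for $j=3$, and it vanishes for $j\geq4$. Its means are $1/6$ and $\E[(1-w_2)_+^3]/6=1/384$. Thus
$$
\beta(f)=2\left(\frac16+\frac1{384}\right)\eta_0(f)^2=\frac{65}{192}\,\eta_0(f)^2.\qquad\qed
$$

\end{document}
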